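\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\stmod}{stmod}

\begin{document}

\title[Krull-Schmidt decompositions without classification]{Krull-Schmidt decompositions for thick subcategories without classification theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chebolu's Krull-Schmidt theorems for thick ideals of perfect complexes, of small objects in Noetherian stable homotopy categories, of stable module categories over Hopf algebras, and of finite spectra. Join two indecomposable objects of a thick ideal when their smash product is non-zero. The components of the resulting graph give the indecomposable summands of the ideal. The argument uses neither supports nor a classification of thick subcategories, and it removes the tensor product property from the hypotheses. We also give a direct proof that the decompositions split Grothendieck groups.
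\end{abstract}

\maketitle

\section{Introduction}

Krause \cite{Kr} showed that a thick ideal in the stable module category of a finite group breaks up into indecomposable thick ideals in exactly one way. Chebolu \cite{Ch} extended this to several other categories in algebra and topology. In this paper we prove these theorems by a single elementary argument.

A tensor triangulated category is a triangulated category with a symmetric monoidal product $\wedge$, exact in each variable, with unit $S$. We write $\amalg$ for coproducts. Subcategories are full and closed under isomorphism. An object is \emph{indecomposable} if it is non-zero and is not a coproduct of two non-zero objects.

\begin{defn}[\cite{Kr,Ch}]
A \emph{thick subcategory} is a triangulated subcategory closed under retracts. It is a \emph{thick ideal} if it is also closed under smashing with every object of the ambient category. A \emph{decomposition} $\A=\coprod_{i\in I}\A_i$ of a thick ideal is a family of thick ideals, with $\A_i\cap\A_j=0$ for $i\neq j$, such that $\A$ consists of the finite coproducts of their objects. A non-zero $\A$ is \emph{indecomposable} if it has no decomposition into two non-zero members. A \emph{Krull-Schmidt decomposition} is a decomposition into indecomposable members which is the only such decomposition, up to reindexing. The same terms are used with thick subcategories in place of thick ideals.
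\end{defn}

Let us first compare the methods. Krause splits the Rickard idempotent module of the ideal, using endofiniteness. Chebolu splits the subset that corresponds to the ideal under a classification theorem, due to Hopkins and Neeman \cite{Ne}, Hopkins and Smith \cite{HS}, or Hovey and Palmieri \cite{HP}, according to the category. We split the objects instead, which takes only a chain condition. The summands of the ideal are then written down as annihilators, so they are automatically thick ideals. This gives the following result.

\begin{thm}\label{th:general}
Let $\T$ be an essentially small tensor triangulated category such that
\begin{enumerate}
\item[(D)] every object is dualisable,
\item[(I)] idempotents split, and
\item[(F)] every object is a finite coproduct of indecomposable objects.
\end{enumerate}
Then every thick ideal of $\T$ has a Krull-Schmidt decomposition. Conversely, any family of thick ideals with pairwise zero intersections is a decomposition of a unique thick ideal. For every decomposition $\A=\coprod_i\A_i$ into thick ideals, the inclusions induce an isomorphism $\bigoplus_i K_0(\A_i)\cong K_0(\A)$.
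\end{thm}

Condition (F) asks for no uniqueness, and for no local endomorphism rings. It therefore takes only a few lines to verify in each of the categories studied in \cite{Ch}.

\begin{thm}\label{th:examples}
Let $B$ be a finite dimensional graded co-commutative Hopf algebra over a field. The conclusions of theorem \ref{th:general} hold for
\begin{enumerate}
\item[(a)] thick subcategories of perfect complexes over a commutative Noetherian ring,
\item[(b)] thick ideals of small objects in a Noetherian stable homotopy category,
\item[(c)] thick ideals of $\stmod(B)$, and
\item[(d)] thick subcategories of finite spectra.
\end{enumerate}
Moreover, all non-zero thick ideals of small objects in $K(\Proj B)$ are indecomposable.
\end{thm}

This contains Theorems 1.3, 1.5, 5.4 and 6.1 of \cite{Ch}, where (b), (c) and the last assertion are proved under an extra hypothesis, the tensor product property. The general $K$-theory result \cite[Theorems 1.2 and 2.4]{Ch} is theorem \ref{th:K} below.

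Several other papers are close to this one. Splitting results of this kind have been obtained from the spectrum of prime ideals by Balmer \cite{Ba}, by Buan, Krause and Solberg \cite{BKS}, and by Nakano, Vashaw and Yakimov \cite{NVY}, and from local cohomology functors by Benson, Iyengar and Krause \cite[Section 7]{BIK}. Each of these rests on a theory of support. The idea of taking components of a graph on the indecomposable objects comes from classical block theory. For triangulated categories it appears in Chen and Ringel \cite[Section 4.1]{CR}, who join objects by non-zero maps and suspensions; see also Puthenpurakal \cite{Pu}. Those blocks need not be ideals. For example, in characteristic two, $\stmod(kC_6)$ has more than one block, but it is an indecomposable ideal because its unit is indecomposable. Our modification is to join objects by their smash product and to recover the summands as annihilators. Existence and uniqueness then follow together, without manipulating a single triangle.

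Section \ref{sec:K} deals with $K$-theory, and section \ref{sec:main} proves theorem \ref{th:general}. Sections \ref{sec:small} and \ref{sec:hopf} check its hypotheses in the examples. The last section returns to two questions from \cite{Ch}.

\section{$K$-theory for thick subcategories}\label{sec:K}

The group $K_0(\A)$ of an essentially small triangulated category has a generator $[X]$ for each isomorphism class, and a relation $[Y]=[X]+[\Cone(f)]$ for each map $f\colon X\to Y$. Given a family $(\A_i)$ of thick subcategories, the notation $X=\coprod X_i$ will mean that $X_i\in\A_i$ and that almost all $X_i$ are zero. We start with a standard observation; compare \cite[Lemma 2.5]{Ch}.

\begin{lemma}\label{le:diagonal}
Let $(\A_i)$ be thick subcategories of a triangulated category $\T$, with $\Hom(\A_i,\A_j)=0$ for $i\ne j$, and let $\A$ consist of the objects $X=\coprod X_i$. Then $X$ determines each $X_i$ up to isomorphism. Every map in $\A$ has the form $f=\coprod f_i$, and $\Cone(f)\cong\coprod\Cone(f_i)$. If idempotents split in $\T$, then $\A$ is thick.
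\end{lemma}

\begin{proof}
A map $\coprod X_i\to\coprod Y_i$ is a diagonal matrix, so it is invertible exactly when its diagonal entries are. The formula for the cone holds because a finite coproduct of exact triangles is exact. Since $\A$ is closed under $\Sigma^{\pm1}$, it is triangulated. A retract of $X$ is the image of an idempotent $\coprod e_i$. If the $e_i$ split, this is the coproduct of their images, and so lies in $\A$.
\end{proof}

\begin{thm}\label{th:K}
Let $\A=\coprod_i\A_i$ be a decomposition of an essentially small thick subcategory of a triangulated category $\T$. Suppose that
\begin{enumerate}
\item[(1)] $\Hom(\A_i,\A_j)=0$ whenever $i\neq j$.
\end{enumerate}
Alternatively, suppose that $\T$ is tensor triangulated, that the $\A_i$ are ideals, and that for each $i$ there is $S_i\in\T$ with $S_i\wedge X\cong X$ for all $X\in\A_i$, such that either
\begin{enumerate}
\item[(2)] $S_i\in\A_i$, or
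\item[(3)] $S_i\wedge\A_j=0$ whenever $j\ne i$.
\end{enumerate}
Then the map $\Xi\colon\bigoplus_iK_0(\A_i)\to K_0(\A)$ induced by the inclusions is an isomorphism.
\end{thm}

\begin{proof}
It suffices to show that $[\coprod X_j]\mapsto[X_i]$ defines a homomorphism $K_0(\A)\to K_0(\A_i)$ for each $i$, since these homomorphisms together are inverse to $\Xi$. Under (1), lemma \ref{le:diagonal} shows that this rule is well defined on generators and sends the relation for $f$ to the relation for $f_i$. Under (3), it is induced by the exact functor $S_i\wedge-\colon\A\to\A_i$. Finally, (2) implies (3), because $S_i\wedge\A_j\subseteq\A_i\cap\A_j=0$.
\end{proof}

\section{Decompositions of thick ideals}\label{sec:main}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:graph}
Let $\A$ be an essentially small thick ideal in a tensor triangulated category. Suppose that every non-zero $X\in\A$ is a finite coproduct of indecomposable objects and satisfies $X\wedge X\neq0$. Then $\A$ has a Krull-Schmidt decomposition.
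\end{prop}

\begin{proof}
Form the graph whose vertices are the isomorphism classes of indecomposable objects of $\A$, with $X$ joined to $Y$ when $X\wedge Y\ne0$. By hypothesis, any thick subcategory of $\A$ consists of the finite coproducts of the vertices it contains. For a union $U$ of connected components, put
\[
\A_U=\{X\in\A \mid X\wedge Y=0\text{ for every vertex }Y\notin U\}.
\]
This is a thick ideal, being the intersection of $\A$ with the kernels of the exact functors $-\wedge Y$. It contains every vertex in $U$, since no edge leaves $U$. It contains no vertex $Y\notin U$, since $Y\wedge Y\neq0$. Thus $\A_U$ consists of the finite coproducts of vertices in $U$. In particular, a partition of $U$ into unions of components $U_j$ gives a decomposition $\A_U=\coprod_j\A_{U_j}$.

Every decomposition $\A_U=\coprod_j\B_j$ into thick ideals arises in this way. Indeed, let $U_j$ be the set of vertices in $\B_j$. A vertex of $U$ is indecomposable, so it lies in some $\B_j$, and it is non-zero, so it lies in only one. If $X\in U_j$ and $Y\in U_k$ with $j\neq k$, then $X\wedge Y\in\B_j\cap\B_k=0$. Hence the $U_j$ partition $U$ into unions of components. Also $\B_j=\A_{U_j}$, as both contain the same vertices.

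It follows that $\A_U$ is indecomposable exactly when $U$ is a single component. Taking $U$ to be the whole graph, we see that $\A$ has exactly one decomposition into indecomposable thick ideals, namely $\coprod_C\A_C$, where $C$ runs over the components.
\end{proof}

The condition on $X\wedge X$ comes from duality. A dualisable object $X$ has a dual $DX$, with maps $\eta\colon S\to DX\wedge X$ and $\epsilon\colon X\wedge DX\to S$ satisfying the two triangle identities. We only need the identity $(\epsilon\wedge1_X)(1_X\wedge\eta)=1_X$. The following consequence is well known; compare \cite[Proposition 3.2]{Ch} and \cite{Ba}.

\begin{lemma}\label{le:dual}
If $X$ is dualisable and $X\wedge Y=0$, then $\Hom(X,Y)=0$. In particular, $X\wedge X=0$ forces $X=0$.
\end{lemma}

\begin{proof}
Any $f\colon X\to Y$ equals $(\epsilon\wedge 1_Y)(1_{X\wedge DX}\wedge f)(1_X\wedge\eta)$, and so factors through $X\wedge DX\wedge Y=0$. For the last assertion take $f=1_X$.
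\end{proof}

\begin{proof}[Proof of theorem \ref{th:general}]
By (D), (F) and lemma \ref{le:dual}, proposition \ref{prop:graph} applies to every thick ideal. Now let $(\A_i)$ be thick ideals with pairwise zero intersections. For $i\neq j$ we have $\A_i\wedge\A_j\subseteq\A_i\cap\A_j=0$, so $\Hom(\A_i,\A_j)=0$ by lemma \ref{le:dual}. By (I) and lemma \ref{le:diagonal}, the objects $\coprod X_i$ form a thick subcategory $\A$. It is an ideal because $\wedge$ distributes over finite coproducts, and by definition it is the only one with decomposition $(\A_i)$. Theorem \ref{th:K}(1) gives the statement about $K_0$.
\end{proof}

To verify (F) we use the usual chain argument. Rings and modules may be graded.

\begin{lemma}\label{le:chain}
Let $X$ be an object of an additive category, and let $H$ be an additive functor from this category to modules over a ring. If $H(X)$ is Noetherian, and $H(Y)\ne0$ for every non-zero summand $Y$ of $X$, then $X$ is a finite coproduct of indecomposable objects.
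\end{lemma}

\begin{proof}
Call an object \emph{bad} if it is not such a coproduct. A bad object is neither zero (the empty coproduct) nor indecomposable, so it is the coproduct of a non-zero object and a bad one. If $X$ were bad, we could iterate to get $X=Y_1\amalg\dots\amalg Y_n\amalg X_n$ for all $n$, with every $Y_n\neq0$. The submodules $H(Y_1)\oplus\dots\oplus H(Y_n)$ of $H(X)$ would then increase strictly, which is impossible.
\end{proof}

\section{Derived categories and stable homotopy categories}\label{sec:small}

Cases (a), (b) and (d) of theorem \ref{th:examples} concern the category $\T$ of small objects in a unital algebraic stable homotopy category in the sense of \cite{HPS}. Such a category has a small unit and a set of small dualisable generators. We use two foundational facts.
\begin{itemize}
\item In such a category, an object is small if and only if it is dualisable, if and only if it lies in the thick subcategory generated by the generators \cite[Theorem 2.1.3]{HPS}.
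\item Idempotents split in any triangulated category with countable coproducts \cite[Proposition 1.6.8]{Ne2}.
\end{itemize}
Hence $\T$ is an essentially small tensor triangulated category satisfying (D) and (I).

For complexes and for spectra the unit serves as the only generator, so every thick subcategory $\A$ of $\T$ is an ideal. Indeed, for $X\in\A$, the objects $Y$ with $X\wedge Y\in\A$ form a thick subcategory containing $S$. In all three cases it remains only to check (F).

\subsection{Derived categories of rings}
Let $R$ be a commutative Noetherian ring. The total homology of a perfect complex is a finitely generated $R$-module, and it vanishes only for the zero object. Lemma \ref{le:chain} gives (F), and so proves (a).

\subsection{Noetherian stable homotopy categories}
By definition \cite[Definition 5.1]{Ch}, the graded ring $[S,S]_*$ is Noetherian, and $[X,Y]_*$ is a finitely generated module over it for small $X$ and $Y$. Apply lemma \ref{le:chain} with $H=[X,-]_*$. For a non-zero summand $Y$ of $X$, the projection is a non-zero element of $H(Y)$. This proves (b).

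\subsection{Finite spectra}
The total integral homology of a finite spectrum is a finitely generated abelian group. By the Hurewicz theorem it vanishes only for the zero spectrum. Lemma \ref{le:chain} proves (d).

\section{Stable module categories over Hopf algebras}\label{sec:hopf}

Let $B$ be a finite dimensional graded co-commutative Hopf algebra over a field $k$. Projective and injective $B$-modules coincide, and the stable category $\stmod(B)$ of finite dimensional graded modules is essentially small and tensor triangulated under $\otimes_k$.

The $k$-linear dual gives (D). The stable endomorphism ring of a module $M$ is a quotient of $\End_B(M)$. Idempotents lift along surjections of finite dimensional algebras, and they split in the module category, so (I) holds. Lemma \ref{le:chain}, applied to the $k$-vector space valued functor $H=\Hom_{\stmod(B)}(M,-)$, gives (F). This proves (c). The same argument applies to ungraded algebras and modules, and for $B=kG$ it gives Krause's decomposition.

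Finally, consider the homotopy category $K(\Proj B)=K(\Inj B)$, whose smash product is again $\otimes_k$. The canonical functor to the derived category identifies its small objects with the bounded derived category of finite dimensional modules \cite[Proposition 2.3]{Kr2}. So non-zero small objects $X$ and $Y$ have non-zero homology, and
\[
H_*(X\otimes_kY)\cong H_*(X)\otimes_kH_*(Y)\neq0 .
\]
Any two non-zero thick ideals of small objects therefore have a non-zero object in common, and each non-zero thick ideal is indecomposable. This completes the proof of theorem \ref{th:examples}. \qed

\section{Two questions of Chebolu}

\subsection{Non-Noetherian rings}
It is asked in \cite[Section 8.1]{Ch} whether Krull-Schmidt decompositions exist over every commutative ring. They do not, so (F) cannot simply be dropped from theorem \ref{th:general}. Let $R$ be the ring of locally constant functions from the Cantor set to $\mathbb F_2$, and let $\coprod\A_i$ be any decomposition of the category $D^b(\proj R)$ of perfect complexes. Some $\A_i$ contains a non-zero summand $fR$ of $R$, where $f$ is idempotent. The Cantor set has no isolated points, so there is an idempotent $e$ with $ef\ne0$ and $(1-e)f\neq0$. Then
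\[
\A_i=\{X\in\A_i\mid eX=0\}\amalg\{X\in\A_i\mid(1-e)X=0\},
\]
and the two parts contain $(1-e)fR$ and $efR$ respectively. Thus $\A_i$ is decomposable.

\subsection{The tensor product property}
Section 8.2 of \cite{Ch} asks which Hopf algebras have the tensor product property, since the decompositions there depend on it. We do not address that question. By theorem \ref{th:examples}, the decompositions exist whatever its answer.

\end{document}
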